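\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof That Knapsack Secretary\\ Is Harder Than the Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the knapsack secretary problem, items arrive in random order and must be packed online
into a knapsack. Two recent papers show that the ratio $1/e$ of the classical secretary
problem cannot be attained here. Both begin with a reduction from cardinal to ordinal
algorithms. One then checks a dual solution of a linear program by computer, and the other
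analyzes the continuous limit of a dynamic program.

We give an elementary proof that needs none of these steps and still yields the better of
the two constants: no algorithm is $0.36437$-competitive. We generate the input by throwing
numbered balls into bins, in such a way that the observed values say nothing about when
later records occur. One inequality about the time of the first acceptance then finishes
the proof.
\end{abstract}

\section{Introduction}

The secretary problem asks for the best of $n$ items that are presented in random order, and
its optimal guarantee tends to $1/e$ \cite{Dynkin,Ferguson}. Every generalization inherits
this barrier, so one would like to know which feasibility constraints make the problem
strictly harder.

This paper concerns knapsack constraints. Each item has a size as well as a value, and the
algorithm may keep any items that fit together into a knapsack. Babaioff, Immorlica, Kempe,
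and Kleinberg \cite{BIKK} posed the problem and obtained the ratio $1/(10e)$. Later
algorithms reached $1/8.06$ \cite{KRTV}, $1/6.65$ \cite{AKL}, $1/6.52$ \cite{KK}, and
$1/5.59$ \cite{BCFT}.

On the negative side, Abels, Ladewig, Schewior, and Stinzend\"orfer \cite{ALSS} proved a
bound of $1/(e+1)+o(1)$ for \emph{ordinal} algorithms, which can only compare values. For
\emph{cardinal} algorithms, which see the values, the $1/e$ barrier was broken in two
independent papers. Balkanski, Chatzitheodorou, Fotakis, and Tolias \cite{BCFT} exclude the
ratio $1/e-0.0001$. They pass to almost-ordinal algorithms using the distributions of Gravin,
Sun, and Tang \cite{GST}, describe these algorithms by a linear program, and verify a dual
solution by computer. Garbea, Patel, and Pountourakis \cite{GPP} obtain the stronger bound
$0.36437$. They pass to ordinal algorithms by a Ramsey argument, put a beta-binomial prior on
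the number of large items, write the best response as a dynamic program, and solve the
differential equation that arises in the limit.

\begin{center}
\emph{Can the gap below $1/e$ be proved directly for cardinal algorithms?}
\end{center}

We show that it can, with no loss in the constant.

\begin{theorem}\label{thm:main}
No algorithm for the knapsack secretary problem, deterministic or randomized, is
$0.36437$-competitive. In particular, none is $(1/e-0.0001)$-competitive.
\end{theorem}

The second sentence is the main theorem of \cite{BCFT}, and the constant in the first is that
of \cite{GPP}. Our contribution is the proof. It invokes no outside result, works with one
fixed number of items, and ends in arithmetic that can be done by hand.

\paragraph{Earlier ideas used here.}
Instances with two item sizes come from \cite{ALSS}. Letting many tiny items compete with an
unknown number of knapsack-filling items of widely separated values is the construction of
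\cite{BCFT,GPP}, and our geometric random variable $K$ plays the role of the prior in
\cite{GPP}. Priors under which the observations do not help to predict records are classical.
Lemma~\ref{lem:records} is a discrete counterpart of a property of uniform samples with a
Pareto-distributed endpoint (Stewart \cite{Stewart} and Samuels \cite{Samuels}; see
\cite{Ferguson}), and of geometric priors on the number of candidates (Bruss and Samuels
\cite{BS}). The function $\varphi$ in Lemma~\ref{lem:stopping} is the continuous form of the
dual solution of Buchbinder, Jain, and Singh \cite{BJS} for the classical secretary problem.
What we add is the balls-and-bins input, which removes the need for an ordinal reduction, and
the accounting for small items that leads to inequality~\eqref{eq:overview} below.

\subsection{Technical Overview}

\textbf{The input.}
Call an arrival a \emph{record} if it is a large item that is more valuable than everything
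before it. We construct a random input with $n$ items whose records are distributed like
those in the last $n$ steps of a classical secretary problem with $N=m+n$ candidates. This
remains true after conditioning on all values seen so far. With probability $q=n/N$ there is a
record, and a $c$-competitive algorithm must then take the last one with probability about
$c$. With probability $p=m/N$ there is none. In that case all items are small, and the
algorithm must begin to accept them, on average, by about time $(1-qc)N$.

\smallskip\noindent\textbf{The analysis.}
Imagine a secretary player who follows the knapsack algorithm and wants to stop on the last
record. If the algorithm takes a record, so does the player, which wins with total probability
about $qc$ or more. If the algorithm instead starts packing small items at time $\tau N$, the
player is still free and takes the next record. This wins with probability about
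$\tau\ln(1/\tau)$, whereas the probability that no further record arrives is $\tau$. So these
runs give the player $\ln(1/\tau)$ wins for each run that ends with no further record. Since
the player cannot beat $1/e$, we expect that, up to $O(1/N)$,
\begin{equation}\label{eq:overview}
qc+p\ln\frac{1}{1-qc}\;\le\;\frac1e .
\end{equation}
For $c=1/e$ this says that $-\ln(1-q/e)\le 1/e$, which is false for $q$ near $1$ because
$-\ln(1-y)>y$ for $0<y<1$. Section~\ref{sec:proof} proves \eqref{eq:overview} with explicit
error terms and takes $p=0.08$.

\section{Preliminaries}

An instance $I$ is a multiset of $n$ items, each with a size in $(0,1]$ and a nonnegative
value. A set of items is feasible if its total size is at most $1$, and $\opt(I)$ is the
largest total value of a feasible set. The algorithm knows $n$. It sees the sizes and values
one item at a time in uniformly random order, decides on each item at once and for good, and
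must keep its accepted set feasible. We write $v(\alg)$ for the value it collects. It is
\emph{$c$-competitive} if $\E[v(\alg)]\ge c\cdot\opt(I)$ for every instance $I$, where the
expectation is over the order and the algorithm's random bits.

A random sequence of $n$ items is \emph{exchangeable} if permuting its positions does not
change its distribution. Conditioned on its multiset $I$ of items, such a sequence is in
uniformly random order. A $c$-competitive algorithm run on it therefore satisfies
\begin{equation}\label{eq:competitive}
\E[v(\alg)\mid I]\;\ge\;c\cdot\opt(I).
\end{equation}
We write $[u]=\{1,\dots,u\}$.

\section{The Impossibility Result}\label{sec:proof}

We define the random input in Section~\ref{sec:instances} and find the distribution of its
records in Section~\ref{sec:records}. Section~\ref{sec:stopping} bounds a sum of two
expectations from above, for every algorithm. Section~\ref{sec:contributions} bounds each of
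the two from below, for a $c$-competitive algorithm. Section~\ref{sec:together} compares these
bounds.

\subsection{The Family of Hard Instances}\label{sec:instances}

Fix positive integers $m$ and $n$, and put $N=m+n$, $p=m/N$, and $q=n/N$. We number the $n$
arrival times $m+1,\dots,N$.

Throw balls $1,2,3,\dots$ independently and uniformly into bins $1,\dots,N$. Let ball $K+1$ be
the first to land in $[m]$, and call balls $1,\dots,K$ \emph{live}. For $m<t\le N$, let $X_t$
be the largest number on a live ball in bin $t$, with $X_t=0$ if there is no such ball. The
item that arrives at time $t$ is
\[
\begin{cases}
\text{\emph{small}, with size $1/n$ and value $1$,} & \text{if } X_t=0,\\
\text{\emph{large}, with size $1$ and value $N^{X_t+1}$,} & \text{if } X_t\ge1.
\end{cases}
\]
The construction treats bins $m+1,\dots,N$ symmetrically, so the sequence is exchangeable and
\eqref{eq:competitive} applies. Moreover, $K=\max_t X_t$ is determined by the instance $I$.
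There are two cases.
\begin{itemize}
\item With probability $p$ we have $K=0$. Then all items are small and $\opt(I)=n$.
\item With probability $q$ we have $K\ge1$. Then exactly one item, the \emph{top item}, has
value $N^{K+1}$. A feasible set without it is either one large item or a set of small items,
so its value is at most $\max\{N^K,n\}=N^K$. Hence $\opt(I)=N^{K+1}$.
\end{itemize}

\subsection{Properties of Records}\label{sec:records}

Time $t$ is a \emph{record} if $X_t>\max\{0,X_{m+1},\dots,X_{t-1}\}$, and $R_t$ denotes the
indicator of this event. The top item, if there is one, arrives at the last record. The next
lemma is the reason that seeing the values does not help.

\begin{lemma}\label{lem:records}
For all $m\le t\le u\le N$,
\[
\Pr[\text{no record in }(t,u]\mid X_{m+1},\dots,X_t]=\frac tu .
\]
\end{lemma}

\begin{proof}
Fix a possible value $x=(x_{m+1},\dots,x_t)$ of the prefix $(X_{m+1},\dots,X_t)$, and let
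$j=\max\{0,x_{m+1},\dots,x_t\}$. The prefix equals $x$ and there is no record in $(t,u]$ if
and only if both of the following events occur.
\begin{itemize}
\item[$A$:] Balls $1,\dots,j$ avoid $[m]$, and for each $m<s\le t$ the largest of them in bin
$s$ is $x_s$ (where $0$ means none).
\item[$B_u$:] The first ball after ball $j$ that lands in $[u]$ lands in $[m]$.
\end{itemize}
Indeed, both descriptions require balls $1,\dots,j$ to be live. Given this, $B_u$ says exactly
that no live ball with a number above $j$ lies in bins $m+1,\dots,u$, and in that case the
prefix is determined by balls $1,\dots,j$.

The events $A$ and $B_u$ concern different balls, so they are independent, and
$\Pr[B_u]=m/u$ by symmetry. Thus
\[
\Pr[\text{the prefix is }x\text{ and there is no record in }(t,u]\,]=\Pr[A]\cdot\frac mu .
\]
The case $u=t$ shows that the prefix is $x$ with probability $\Pr[A]\cdot m/t$. Dividing
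proves the lemma.
\end{proof}

\subsection{The Time of the First Acceptance}\label{sec:stopping}

Fix any algorithm. Let $T$ be the time at which it first accepts an item, with $T=N$ if it
accepts nothing, and define
\[
\tau=T/N,\qquad R=R_T,\qquad Y=\one\{\text{there is no record after time }T\}.
\]
Let $H_t$ consist of $X_{m+1},\dots,X_t$ and the algorithm's random bits. The bits are
independent of the balls, so Lemma~\ref{lem:records} also holds conditioned on $H_t$. We use
it in two ways. First, the event $T\ge t$ is determined by $H_{t-1}$, and
$\E[R_t\mid H_{t-1}]=1-(t-1)/t=1/t$. Hence
\begin{equation}\label{eq:next}
\E[\one\{T\ge t\}\,R_t]=\Pr[T\ge t]/t\qquad\text{for } m<t\le N.
\end{equation}
Second, the event $T=t$ is determined by $H_t$, and on this event $\E[Y\mid H_t]=t/N$. Summing
over $t$ gives
\begin{equation}\label{eq:last}
\E[g(R,\tau)\,Y]=\E[g(R,\tau)\,\tau]\qquad\text{for every function } g.
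\end{equation}

We now prove the classical $1/e$ bound in a form that also rewards stopping at a non-record.

\begin{lemma}\label{lem:stopping}
Every algorithm satisfies
$\;\E[R\tau]+\E[(1-R)\,\tau\ln(1/\tau)]\le 1/e+1/N$.
\end{lemma}

\begin{proof}
For $0<x\le1$, let $\varphi(x)=\max\{0,1+\ln x\}$ and $\Phi(x)=\int_0^x\varphi(y)\,dy$. Then
$\Phi(x)=0$ for $x\le1/e$, and $\Phi(x)=1/e+x\ln x$ for $x\ge1/e$. In every outcome,
\[
R\tau+(1-R)\,\tau\ln(1/\tau)\;\le\;1/e+R\tau\varphi(\tau)-\Phi(\tau).
\]
For $\tau\ge1/e$ the two sides are equal. For $\tau<1/e$ the right side is $1/e$, and both
$\tau$ and $\tau\ln(1/\tau)$ are at most $1/e$. It remains to note that
\[
\E[R\tau\varphi(\tau)]
\;\le\;\E\Bigg[\sum_{t=m+1}^{T}R_t\,\frac tN\,\varphi\Big(\frac tN\Big)\Bigg]
\;=\;\E\Bigg[\sum_{t=m+1}^{T}\frac1N\,\varphi\Big(\frac tN\Big)\Bigg]
\;\le\;\E[\Phi(\tau)]+\frac1N ,
\]
where the first step adds nonnegative terms and the second applies \eqref{eq:next} to each
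$t$. The third holds because $\varphi$ is nondecreasing, so the terms with $t<T$ sum to at
most $\Phi(\tau)$, and because the term $t=T$ is at most $1/N$.
\end{proof}

\subsection{Contributions of the Large and Small Items}\label{sec:contributions}

Now suppose that the algorithm is $c$-competitive. The instances with a large item give a
lower bound on the first expectation in Lemma~\ref{lem:stopping}, and the instance with none
gives a lower bound on the second.

\begin{lemma}\label{lem:large}
$\E[R\tau]\ge qc-1/N$.
\end{lemma}

\begin{proof}
The top item fills the knapsack. If it is accepted, it is therefore the first accepted item,
and $R=Y=1$. If $K\ge1$ and it is not accepted, then $v(\alg)\le\opt(I)/N$. Hence
\[
qc\;\le\;\E\bigg[\one\{K\ge1\}\,\frac{v(\alg)}{\opt(I)}\bigg]
\;\le\;\E[RY]+\frac1N\;=\;\E[R\tau]+\frac1N ,
\]
where the first step uses \eqref{eq:competitive} and the last uses \eqref{eq:last}.
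\end{proof}

\begin{lemma}\label{lem:small}
$\E[(1-R)\,\tau\ln(1/\tau)]\ge -p\ln(1-qc+1/N)$.
\end{lemma}

\begin{proof}
When $K=0$, the algorithm collects at most the $N-T+1$ unit values that arrive from time $T$
on. By \eqref{eq:competitive}, $cn\le N+1-\E[T\mid K=0]$, that is,
$\E[\tau\mid K=0]\le1-qc+1/N$. When $K=0$ there are also no records, so $(1-R)Y=1$. Hence
\begin{align*}
\E[(1-R)\,\tau\ln(1/\tau)]
&=\E[(1-R)\,Y\ln(1/\tau)]\\
&\ge p\cdot\E[-\ln\tau\mid K=0]\\
&\ge -p\ln(1-qc+1/N),
\end{align*}
where the first line is \eqref{eq:last}, the second discards the nonnegative contribution of
$K\ge1$, and the third is Jensen's inequality together with the bound on $\E[\tau\mid K=0]$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:stopping}, \ref{lem:large}, and~\ref{lem:small}, a $c$-competitive
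algorithm satisfies
\[
qc-p\ln\Big(1-qc+\frac1N\Big)\;\le\;\frac1e+\frac2N .
\]
The inequality $\ln z\le z-1$ at $z=3y/2$ gives $-\ln y\ge\ln\frac32+1-\frac32y$. Applying
this with $y=1-qc+1/N$ and rearranging, we get
\[
q\Big(1+\frac{3p}{2}\Big)\,c\;\le\;\frac1e+p\Big(\frac12-\ln\frac32\Big)+\frac{2+3p/2}{N}.
\]
Take $N=10^6$ and $m=0.08N$, so that $p=0.08$ and $q=0.92$. Since $1/e<0.36788$ and
$\ln\frac32>0.40546$,
\[
1.0304\,c\;<\;0.36788+0.08\cdot0.09454+2.12\cdot10^{-6}\;<\;0.375446\;<\;1.0304\cdot0.36437 .
\]
Therefore $c<0.36437<1/e-0.0035$.
\end{proof}

\end{document}
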